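\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle\langle #1,\,#2\rangle\rangle}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\vspace{2ex}}
\begin{document}

\begin{center}
{\Large\bf Torsion, Small Eigenvalues and Degeneration\\[1ex] of the Fr\"olicher Spectral Sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici proved that the Fr\"olicher spectral sequence of a compact complex manifold degenerates at $E_2$ if the manifold has an SKT metric whose torsion is at most one third of a certain spectral gap. We remove the SKT hypothesis, allow the torsion to be anything less than the gap, and strengthen the conclusion to the $\partial\db$-lemma. Our main result needs no hypothesis at all: for every Hermitian metric $\omega$, the total dimension of the Bott-Chern cohomology is at most the number of eigenvalues of the De Rham Laplacian that do not exceed the squared norm of $d\omega\wedge\cdot$. This gives a degeneration criterion for every page, and it gives the $\partial\db$-lemma when the first positive eigenvalue lies above that threshold. The latter criterion is optimal in every dimension $n\geq2$, even among SKT metrics. We also construct non-K\"ahler manifolds on which the ratio of the torsion to the spectral gap is arbitrarily small.}

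\section{Introduction}\label{section:introduction}

We study how the torsion of a Hermitian metric and the bottom of the spectra of its Laplacians control the cohomology of a compact complex manifold. Part I contains the estimates. Part II contains examples that determine their optimality and their scope.

\vspace{2ex}

{\bf Part I.} Let $(X,\,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$. We write $\Delta,\Delta',\Delta''$ for the Laplacians of $d,\partial,\db$, and $[\cdot,\,\cdot]$ for the graded commutator. Put
$$L=\omega\wedge\cdot,\qquad \Lambda=L^\star,\qquad W=\partial\omega\wedge\cdot,\qquad \tau=[\Lambda,\,W],\qquad Z_\omega=[\tau,\,\tau^\star]+[W,\,W^\star].$$
Let $C^{p,\,q}_\omega$ be the norm of $Z_\omega$ on $(p,\,q)$-forms, and let $\rho^{p,\,q}_\omega$ be the first positive eigenvalue of $\Delta'+\Delta''$ on $(p,\,q)$-forms. Popovici [Pop16, Theorem 1.2] proved the implication
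\begin{equation}\label{eqn:Pop}
\partial\db\omega=0\quad\mbox{and}\quad C^{p,\,q}_\omega\leq\frac13\,\rho^{p,\,q}_\omega\ \mbox{ for all }p,q\qquad\Longrightarrow\qquad E_2(X)=E_\infty(X).
\end{equation}
In [Pop19] he reached the same conclusion for any Hermitian metric such that $[\tau,\,\tau^\star]$ vanishes on the $\Delta''$-harmonic forms of degrees $1,\dots,n$. The SKT condition $\partial\db\omega=0$ does not suffice on its own: Latorre, Ugarte and Villacampa [LUV22] found an SKT manifold with $E_2\neq E_\infty$, and Kasuya and Stelzig [KS23] found one with $E_r\neq E_\infty$ for each $r$.

Our first result contains both theorems of Popovici. Recall that $X$ is a {\it $\partial\db$-manifold} if every $d$-closed form of pure type that is $d$-, $\partial$- or $\db$-exact is $\partial\db$-exact. This property implies $E_1(X)=E_\infty(X)$.

\begin{The}\label{The:bidegree} Suppose that
\begin{equation}\label{eqn:hyp-bidegree}
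\ip{[\tau,\,\tau^\star]\,u}{u}<\rho^{p,\,q}_\omega\,\|u\|^2
\end{equation}
for every non-zero $\Delta''$-harmonic $(p,\,q)$-form $u$ with $1\leq p+q\leq n$. This holds, for instance, if $C^{p,\,q}_\omega<\rho^{p,\,q}_\omega$ in these bidegrees. Then $\ker\Delta'=\ker\Delta''=\ker\Delta$ and $X$ is a {\bf $\partial\db$-manifold}.
\end{The}

The equality of the three kernels shows that hypotheses of this kind are very rigid. One would prefer an estimate that holds for all metrics and has the best possible constant. Our main result is such an estimate. For $x\in X$, let $t_\omega(x)$ be the operator norm of $d\omega\wedge\cdot$ on the exterior algebra at $x$, and put $T_\omega=\max_Xt_\omega$. (If $n\leq3$, then $t_\omega=|d\omega|$.) Eigenvalues are counted with multiplicity, on forms of all degrees. We denote by
\begin{itemize}
\item $\lambda_\omega$ the first positive eigenvalue of $\Delta$;
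\item $\nu_\omega$ the number of eigenvalues of $\Delta$ in $(0,\,T_\omega^2]$;
\item $N_\omega$ the number of non-positive eigenvalues of $\Delta-t_\omega^2$.
\end{itemize}
Finally, $b$, $e_r$ and $h_{BC}$ are the total dimensions of the De Rham cohomology, of the page $E_r$ and of the Bott-Chern cohomology of $X$.

\begin{The}\label{The:main} On {\bf every} compact Hermitian manifold $(X,\,\omega)$, we have
\begin{equation}\label{eqn:main}
b+\sum_{r\geq1}(e_r-b)\ \leq\ h_{BC}\ \leq\ N_\omega\ \leq\ b+\nu_\omega.
\end{equation}
\end{The}

The new inequality is the middle one. The first is due to Popovici, Stelzig and Ugarte [PSU20], who refined a theorem of Angella and Tomassini [AT13]. The last is the min-max principle.

\begin{Cor}\label{Cor:criteria} $(i)$ If $T_\omega^2<\lambda_\omega$, then $X$ is a $\partial\db$-manifold.

\noindent $(ii)$ If $\nu_\omega<4r$, then the Fr\"olicher spectral sequence of $X$ degenerates at $E_r$.
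\end{Cor}

Thus seven positive eigenvalues below the torsion bound can be tolerated if one only wants degeneration at $E_2$. The method also applies to $\Delta'+\Delta''$, one value of $p-q$ at a time. Put ${\cal A}^j=\bigoplus_{p-q=j}C^\infty_{p,\,q}(X,\,\C)$, and let $\sigma^j_\omega\leq T_\omega^2$ be the norm of $[W,\,W^\star]+[\overline W,\,\overline W^\star]$ on ${\cal A}^j$.

\begin{The}\label{The:diagonal} Fix $j$ and suppose that $\sigma^j_\omega<\rho^{p,\,q}_\omega$ whenever $p-q=j$. Then all the differentials $d_r$, $r\geq1$, vanish on the spaces $E_r^{p,\,q}$ with $p-q=j$. For $j=1-n$, the hypothesis reads $C^{0,\,n-1}_\omega<3\,\rho^{0,\,n-1}_\omega$.
\end{The}

A manifold is {\it Hermitian-symplectic} if some Hermitian metric is the $(1,\,1)$-part of a closed real $2$-form. The recent preprint of Chen and Zheng [CZ26, Corollary 2] states that every compact Hermitian-symplectic manifold admits a K\"ahler metric. We use it only for the last assertion below.

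\begin{Cor}\label{Cor:SKT} If $X$ has an SKT metric, and a possibly different metric that satisfies the hypothesis of Theorem \ref{The:bidegree} or of Corollary \ref{Cor:criteria}$(i)$, then $X$ is Hermitian-symplectic. By {\rm [CZ26]}, it is then K\"ahler; this covers every manifold satisfying the hypothesis of (\ref{eqn:Pop}).
\end{Cor}

\vspace{1ex}

{\bf Part II.} The thresholds in Theorem \ref{The:main}, Corollary \ref{Cor:criteria}$(i)$ and Theorem \ref{The:diagonal} are optimal. In the last of these, this remains true if one only asks for the vanishing of $d_2$.

\begin{The}\label{The:optimal} $(i)$ For every $n\geq2$, there is a compact SKT $n$-fold that is not a $\partial\db$-manifold and has $t_\omega^2\equiv\lambda_\omega$. Hence (\ref{eqn:main}) fails if $t_\omega$ is replaced with $c\,t_\omega$ for some $0\leq c<1$.

\noindent $(ii)$ For every $n\geq3$, there is a compact Hermitian $n$-fold with $C^{0,\,n-1}_\omega=3\,\rho^{0,\,n-1}_\omega$ on which $d_2$ does not vanish on $E_2^{0,\,n-1}$.
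\end{The}

In contrast with Corollary \ref{Cor:SKT}, the criteria do apply to non-K\"ahler manifolds once the SKT hypothesis is dropped. No decrease of the constants would change this.

\begin{The}\label{The:non-Kaehler} For every $n\geq3$, there is a compact complex $n$-fold that admits no K\"ahler metric but has, for every $\varepsilon>0$, a Hermitian metric $\omega$ such that
$$T_\omega^2<\varepsilon\,\lambda_\omega\qquad\mbox{and}\qquad C^{p,\,q}_\omega<\varepsilon\,\rho^{p,\,q}_\omega\ \mbox{ for all }p,q.$$
\end{The}

Two questions about constants are left open. We do not determine the largest $c$ such that the inequalities $C^{p,\,q}_\omega<c\,\rho^{p,\,q}_\omega$, imposed in all bidegrees at once, imply the $\partial\db$-lemma. Nor do we determine the largest $c$ such that $T_\omega^2<c\,\lambda_\omega$ implies mere degeneration at a given page. For $E_1$ it lies between $1$ and $2$ (Remark \ref{Rem:Iwasawa}).

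\vspace{1ex}

The proof of Theorem \ref{The:main} uses the pointwise action of $SU(2)$ generated by $L$ and $\Lambda$. A rotation of this kind underlies Michelsohn's Hodge automorphism on K\"ahler manifolds [Mic80], which Hosmer [Hos23] carried over to almost Hermitian manifolds. It is also classical that the Dolbeault operator is a Dirac operator with torsion [Bis89]. Two further points are needed here. First, the zero-order discrepancy between the De Rham and Dolbeault operators is itself a rotated copy of $d\omega\wedge\cdot$ plus its adjoint. Second, all first-order error terms vanish on a space made alternately of Aeppli-harmonic and Bott-Chern-harmonic forms. Small eigenvalues also appear in [Pop19], where the numbers $e_r$ are computed from the asymptotics of a family of rescaled Laplacians. Theorem \ref{The:main} involves a single metric and an explicit threshold.

\vspace{3ex}

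\begin{center}{\Large\bf Part I: Spectral bounds for the cohomology}\end{center}

\section{Review of standard material}\label{section:background}

Besides $\ker\Delta''\simeq E_1$, we use the bigraded spaces
$${\cal H}_{BC}=\ker\partial\cap\ker\db\cap\ker(\partial\db)^\star,\qquad {\cal H}_A=\ker\partial^\star\cap\ker\db^\star\cap\ker(\partial\db).$$
They are isomorphic to the Bott-Chern and Aeppli cohomologies [Sch07]. The $\C$-linear Hodge star maps ${\cal H}^{p,\,q}_{BC}$ onto ${\cal H}_A^{n-q,\,n-p}$. It preserves $p-q$, so
\begin{equation}\label{eqn:BC-A}
\dim({\cal H}_{BC}\cap{\cal A}^j)=\dim({\cal H}_A\cap{\cal A}^j)\qquad\mbox{for all }j.
\end{equation}
If $u$ has pure type, orthogonality of the bidegrees gives
\begin{equation}\label{eqn:pure}
\ip{\Delta u}{u}=\ip{(\Delta'+\Delta'')u}{u}.
\end{equation}

Every bounded double complex of vector spaces is a direct sum of squares and zigzags, and the $\partial\db$-lemma holds exactly when all the zigzags have length one (see [Ste21]). We recall how this yields the following known facts.

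\begin{Lem}[{[AT13], [PSU20]}]\label{Lem:zigzag} We have $\sum_{r\geq1}(e_r-b)\leq h_{BC}-b$. Moreover, $h_{BC}=b$ if and only if $X$ is a $\partial\db$-manifold.
\end{Lem}

\Proof Squares contribute to none of these numbers. By (\ref{eqn:BC-A}), $2h_{BC}$ is the sum of the Bott-Chern and Aeppli dimensions. A zigzag of length $l$ contributes $l$ to this sum if $l\geq2$, and $2$ if $l=1$. It contributes $1$ to $b$ if $l$ is odd, and $0$ otherwise. Summing over the zigzags, we get
$$2(h_{BC}-b)=\sum_{l\ {\rm even}}l+\sum_{l\ {\rm odd},\ l\geq3}(l-2).$$
An odd zigzag contributes $1$ to every page of the Fr\"olicher spectral sequence and of its conjugate. A zigzag of length $2s$ contributes $2$ to the first $s$ pages of one of them, and nothing else. Hence $2\sum_r(e_r-b)=\sum_{l\ {\rm even}}l$. Both assertions follow. \fin

\section{Small torsion in a fixed bidegree}\label{section:bidegree}

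\noindent{\it Proof of Theorem \ref{The:bidegree}.} Let $u\in\ker\Delta''$, so that $\db u=\db^\star u=0$. Demailly's identity (\ref{eqn:BKN}) gives
$$\|\partial u\|^2+\|\partial^\star u\|^2=-\ip{\partial u}{\tau u}-\ip{\tau^\star u}{\partial^\star u}.$$
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:CS}
\ip{(\Delta'+\Delta'')u}{u}=\|\partial u\|^2+\|\partial^\star u\|^2\leq\|\tau u\|^2+\|\tau^\star u\|^2.
\end{equation}
Put ${\cal H}=\ker(\Delta'+\Delta'')=\ker\Delta'\cap\ker\Delta''$. If $u$ has type $(p,\,q)$ and is orthogonal to ${\cal H}$, the left-hand side of (\ref{eqn:CS}) is at least $\rho^{p,\,q}_\omega\|u\|^2$. Then (\ref{eqn:hyp-bidegree}) forces $u=0$. Thus $\ker\Delta''={\cal H}$ in degrees $1,\dots,n$, and this is obvious in degree $0$. The map $u\mapsto\star\bar u$ preserves $\ker\Delta'$ and $\ker\Delta''$, so the equality holds in all degrees. By conjugation, $\ker\Delta'={\cal H}$ too.

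The operators $\partial,\db$ and their adjoints vanish on ${\cal H}$. The double complex of forms is therefore the direct sum of ${\cal H}$ and the double complex ${\cal H}^\perp$. The latter has no $\partial$-cohomology and no $\db$-cohomology, so it contains no zigzag. Hence $X$ is a $\partial\db$-manifold and $b=\dim{\cal H}$. Since ${\cal H}\subset\ker\Delta$, these two spaces coincide. \fin

\section{Comparison of the De Rham and Dolbeault operators}\label{section:comparison}

The operators $L,\Lambda,[L,\,\Lambda]$ define a representation of $\mathfrak{sl}_2(\C)$ on each fibre of $\Lambda^\bullet T^\star_\C X$. Since $\Lambda=L^\star$, it integrates to an action of $SU(2)$ by smooth unitary bundle automorphisms $R_g$. These preserve every ${\cal A}^j$.

The same Lie algebra acts on polynomials in two variables by $L=x\,\partial/\partial y$ and $\Lambda=y\,\partial/\partial x$. The corresponding action of $SU(2)$ consists of the unitary substitutions of determinant one. Define a linear map $\Phi$, from the odd polynomials of degree at most $3$ to operators on forms, by
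\begin{equation}\label{eqn:Phi}
\begin{array}{c}
\Phi(x)=\partial+\frac13\,\tau,\qquad \Phi(y)=i\,(\db^\star+\frac13\,\bar\tau^\star),\\[1ex]
\Phi(x^3)=W,\qquad \Phi(3x^2y)=\tau,\qquad \Phi(3xy^2)=-i\,\bar\tau^\star,\qquad \Phi(y^3)=i\,\overline W^\star.
\end{array}
\end{equation}
All these operators map ${\cal A}^j$ to ${\cal A}^{j+1}$, and
\begin{equation}\label{eqn:Phi-del}
\Phi(x-x^2y)=\partial,\qquad\Phi(y+xy^2)=i\,\db^\star.
\end{equation}

\begin{Lem}\label{Lem:equivariance} For every $g\in SU(2)$, we have $R_g\,\Phi(f)\,R_g^{-1}=\Phi(g\cdot f)$.
\end{Lem}

\Proof It suffices to check that $[L,\,\Phi(f)]=\Phi(Lf)$ and $[\Lambda,\,\Phi(f)]=\Phi(\Lambda f)$. For the four cubic monomials, these are the eight identities (\ref{eqn:comm-torsion}) of the Appendix. For $x$ and $y$, (\ref{eqn:comm-del}) and (\ref{eqn:comm-torsion}) give
$$\begin{array}{ll}
[L,\,\Phi(x)]=-W+W=0, & [\Lambda,\,\Phi(x)]=i(\db^\star+\bar\tau^\star)-\frac{2i}{3}\,\bar\tau^\star=\Phi(y),\\[1ex]
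{[L,\,\Phi(y)]}=\partial+\tau-\frac23\,\tau=\Phi(x),\quad & [\Lambda,\,\Phi(y)]=i\,\overline W^\star-i\,\overline W^\star=0.
\end{array}$$
\fin

We need two rotations. Let $R_1$ and $R_2$ correspond to the substitutions that send $(x,\,y)$ to
$$(x_1,\,y_1)=\Big(\frac{x+y}{\sqrt2},\,\frac{y-x}{\sqrt2}\Big)\qquad\mbox{and}\qquad(x_2,\,y_2)=\Big(\frac{x+iy}{\sqrt2},\,\frac{ix+y}{\sqrt2}\Big).$$
With $f_+=x^3-3xy^2$ and $f_-=3x^2y-y^3$, direct expansion gives
\begin{align*}
(x_1-x_1^2y_1)+(y_1+x_1y_1^2)&=\sqrt2\,(y+xy^2)+f_+/\sqrt2, & x_2^3+iy_2^3&=f_+/\sqrt2,\\
(x_1-x_1^2y_1)-(y_1+x_1y_1^2)&=\sqrt2\,(x-x^2y)+f_-/\sqrt2, & x_2^3-iy_2^3&=if_-/\sqrt2.
\end{align*}
Put
$$P_1=R_1\,\partial\,R_1^{-1},\quad Q_1=R_1\,(i\db^\star)\,R_1^{-1},\quad P_2=R_2\,W\,R_2^{-1},\quad Q_2=-R_2\,\overline W^\star R_2^{-1},$$
$$F_+=\Phi(f_+)=W+i\,\bar\tau^\star,\qquad F_-=\Phi(f_-)=\tau-i\,\overline W^\star.$$
Applying $\Phi$ to the four polynomial identities, and using (\ref{eqn:Phi-del}) and Lemma \ref{Lem:equivariance}, we obtain
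\begin{equation}\label{eqn:four}
\begin{array}{ll}
P_1+Q_1=\sqrt2\,i\db^\star+F_+/\sqrt2,\qquad & P_2+Q_2=F_+/\sqrt2,\\[1ex]
P_1-Q_1=\sqrt2\,\partial+F_-/\sqrt2, & P_2-Q_2=iF_-/\sqrt2.
\end{array}
\end{equation}
For $k=1,2$, let $D_k=P_k+Q_k+P_k^\star+Q_k^\star$.

\begin{Prop}\label{Prop:conjugate} The operators $D_1$ and $D_2$ are conjugate, by unitary bundle automorphisms, to $d+d^\star$ and to $(d\omega\wedge\cdot)+(d\omega\wedge\cdot)^\star$ respectively. In particular, $|D_2v|\leq t_\omega\,|v|$ pointwise. Moreover,
\begin{equation}\label{eqn:Dirac}
D_1=\sqrt2\,i\,(\db^\star-\db)+D_2.
\end{equation}
\end{Prop}

\Proof The operator $R_1^{-1}D_1R_1$ is the sum of $\partial-i\db$ and its adjoint. Multiplication by $(-i)^q$ on $(p,\,q)$-forms conjugates $d$ into $\partial-i\db$. Likewise, $R_2^{-1}D_2R_2$ is the sum of $W-\overline W$ and its adjoint, and multiplication by $(-1)^p$ conjugates $d\omega\wedge\cdot=W+\overline W$ into $W-\overline W$. Since $d\omega\wedge\cdot$ has square zero, adding its adjoint does not change its norm. Formula (\ref{eqn:Dirac}) follows from the first line of (\ref{eqn:four}). \fin

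\begin{Rem}{\rm By (\ref{eqn:Dirac}) and the min-max principle, the $m$-th eigenvalues $\lambda_m$ of $\Delta$ and $\mu_m$ of $\Delta''$ on the space of all forms satisfy $|\sqrt{\lambda_m}-\sqrt{2\mu_m}|\leq T_\omega$ for every $m$. This extends the K\"ahler identity $\Delta=2\Delta''$, at the level of spectra, to all Hermitian metrics.}
\end{Rem}

Next we compare the squares. The operators $\partial,\db$ anti-commute and have square zero, and so do $W,\overline W$. Hence $P_k^2=Q_k^2=[P_k,\,Q_k^\star]=0$, and
\begin{equation}\label{eqn:squares}
D_k^2=G_k+M_k+M_k^\star,\qquad\mbox{where}\quad G_k=[P_k,\,P_k^\star]+[Q_k,\,Q_k^\star],\quad M_k=[P_k,\,Q_k].
\end{equation}
Here $G_k$ preserves ${\cal A}^j$, while $M_k$ maps ${\cal A}^j$ to ${\cal A}^{j+2}$. By definition,
\begin{equation}\label{eqn:G}
G_1=R_1\,(\Delta'+\Delta'')\,R_1^{-1},\qquad G_2=R_2\,([W,\,W^\star]+[\overline W,\,\overline W^\star])\,R_2^{-1}.
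\end{equation}

\begin{Lem}\label{Lem:errors} Let $u,v$ be smooth forms.

\noindent $(a)$ If $u$ lies in $\ker\Delta''$, in ${\cal H}_{BC}$ or in ${\cal H}_A$, then $\ip{G_1u}{u}=\ip{G_2u}{u}$.

\noindent $(b)$ If $u\in{\cal H}_A$ and $v\in{\cal H}_{BC}$, then $\ip{M_1u}{v}=\ip{M_2u}{v}$.

\noindent $(c)$ If $u\in{\cal H}_{BC}$ and $v\in{\cal H}_A$, then $\ip{M_1u}{v}=-\ip{M_2u}{v}$.
\end{Lem}

\Proof $(a)$ We have $G_k=[P_k-Q_k,\,(P_k-Q_k)^\star]$. The second line of (\ref{eqn:four}) therefore gives
$$G_1-G_2=K+K^\star,\qquad\mbox{where}\quad K=[\partial,\,\partial^\star+F_-^\star].$$
Put $B=\Lambda-L$. Since $\partial^\star+\tau^\star=i\,[\Lambda,\,\db]$ and $\overline W=-[L,\,\db]$, we get $\partial^\star+F_-^\star=\partial^\star+\tau^\star+i\,\overline W=i\,[B,\,\db]$. Thus
$$K=i\,(\partial B\db-\db B\partial-\partial\db B-B\partial\db).$$
It follows that $Ku\in{\rm Im}\,\db$ if $u\in\ker\Delta''$, that $Ku\in{\rm Im}\,\partial\db$ if $u\in{\cal H}_{BC}$, and that $Ku\in{\rm Im}\,\partial+{\rm Im}\,\db$ if $u\in{\cal H}_A$. In each case, $Ku$ is orthogonal to $u$.

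$(b)$ We have $M_k=(P_k+Q_k)^2$. By the first line of (\ref{eqn:four}), $M_1-M_2=i\,(\db^\star F_++F_+\db^\star)$. The claim follows from $\db^\star u=0$ and $\db v=0$.

$(c)$ We also have $M_k=-(P_k-Q_k)^2$. By the second line of (\ref{eqn:four}), $M_2=F_-^2/2$ and $M_1+M_2=-(\partial F_-+F_-\partial)$. The claim follows from $\partial u=0$ and $\partial^\star v=0$. \fin

\section{Sufficient metric conditions for the $\partial\db$-lemma and for degeneration}\label{section:conditions}

\subsection{Use of the De Rham Laplacian}

\noindent{\it Proof of Theorem \ref{The:main}.} Let $V=\bigoplus_jV_j$, where
$$V_j={\cal H}_A\cap{\cal A}^j\ \mbox{ if }j\equiv0,1\!\!\pmod 4,\qquad V_j={\cal H}_{BC}\cap{\cal A}^j\ \mbox{ if }j\equiv2,3\!\!\pmod 4.$$
By (\ref{eqn:BC-A}), $\dim V=h_{BC}$. Put $\epsilon_j=(-1)^{\lfloor j/4\rfloor}$. Then $\epsilon_j\epsilon_{j+2}$ equals $1$ if $j\equiv0,1$ and equals $-1$ if $j\equiv2,3$. For $v=\sum v_j\in V$, let $\tilde v=\sum\epsilon_jv_j$, so that $|\tilde v|=|v|$ pointwise. From (\ref{eqn:squares}) and Lemma \ref{Lem:errors}, we get
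\begin{align*}
\|D_1v\|^2&=\sum_j\ip{G_1v_j}{v_j}+2\,{\rm Re}\sum_j\ip{M_1v_j}{v_{j+2}}\\
&=\sum_j\ip{G_2v_j}{v_j}+2\,{\rm Re}\sum_j\epsilon_j\epsilon_{j+2}\,\ip{M_2v_j}{v_{j+2}}=\|D_2\tilde v\|^2.
\end{align*}
By Proposition \ref{Prop:conjugate}, the last term is at most $\int_Xt_\omega^2\,|v|^2\,dV_\omega$. By the same proposition, there is a unitary bundle automorphism $U$ with $D_1=U^{-1}(d+d^\star)\,U$. Therefore
$$\ip{(\Delta-t_\omega^2)\,w}{w}\leq0\qquad\mbox{for all }w\in UV.$$
The min-max principle gives $h_{BC}=\dim UV\leq N_\omega$. It also gives $N_\omega\leq b+\nu_\omega$, because $t_\omega\leq T_\omega$. The first inequality in (\ref{eqn:main}) is Lemma \ref{Lem:zigzag}. \fin

\noindent{\it Proof of Corollary \ref{Cor:criteria}.} $(i)$ Here $\nu_\omega=0$, so $h_{BC}=b$ and Lemma \ref{Lem:zigzag} applies.

$(ii)$ Suppose that $d_s\neq0$ for some $s\geq r$. Serre duality holds on every page: $\dim E_m^{p,\,q}=\dim E_m^{n-p,\,n-q}$ for all $m\geq1$ (see [Ste21]). If $d_s$ had total rank one, the dimension would drop from $E_s$ to $E_{s+1}$ in exactly two consecutive total degrees. Such a pair of degrees is not symmetric about $n$, so $d_s$ has rank at least two. Hence $e_m-b\geq4$ for $m=1,\dots,r$, and (\ref{eqn:main}) gives $\nu_\omega\geq4r$. \fin

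\noindent{\it Proof of Corollary \ref{Cor:SKT}.} We know that $X$ is a $\partial\db$-manifold. If $\gamma$ is an SKT metric, then $\partial\gamma$ is $d$-closed and $\partial$-exact, so $\partial\gamma=\partial\db\xi$ for some $(1,\,0)$-form $\xi$. The real form $\partial\xi+\gamma+\overline{\partial\xi}$ is then closed. \fin

\subsection{Use of $\Delta'+\Delta''$}

\noindent{\it Proof of Theorem \ref{The:diagonal}.} Let $V=\ker\Delta''\cap{\cal A}^j$. By (\ref{eqn:G}) and Lemma \ref{Lem:errors}$(a)$,
$$\ip{(\Delta'+\Delta'')w}{w}\leq\sigma^j_\omega\,\|w\|^2\qquad\mbox{for all }w\in R_1^{-1}V\subset{\cal A}^j.$$
By hypothesis, no non-zero such $w$ is orthogonal to $\ker(\Delta'+\Delta'')\cap{\cal A}^j$. This kernel thus has dimension at least $\dim V$. It is contained in $V$, so it equals $V$. Every Dolbeault class of type $(p,\,q)$ with $p-q=j$ therefore has a $d$-closed representative, and all the $d_r$ vanish on it.

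Now let $j=1-n$. The two bidegrees $(0,\,n-1)$ and $(1,\,n)$ are exchanged by $\star$, which commutes with $\Delta'+\Delta''$ and with $[W,\,W^\star]+[\overline W,\,\overline W^\star]$. So it is enough to consider forms $u$ of type $(0,\,n-1)$. They are killed by $\overline W,\overline W^\star,W^\star,\tau^\star$ and $\Lambda$. The form $Wu$ has type $(2,\,n)$, so $LWu=0$ and $L\Lambda Wu=2\,Wu$. Hence $\|\tau u\|^2=\|\Lambda Wu\|^2=2\,\|Wu\|^2$. Taking suprema over the $(0,\,n-1)$-forms of norm one, we get
\begin{equation}\label{eqn:three}
C^{0,\,n-1}_\omega=3\sup\|Wu\|^2=3\,\sigma_\omega^{1-n}.
\end{equation}
\fin

\vspace{1ex}

\begin{center}{\Large\bf Part II: Optimality and non-K\"ahler examples}\end{center}

\section{Nilmanifolds attaining the thresholds}\label{section:nilmanifolds}

Let $G$ be a simply connected nilpotent Lie group with a left-invariant complex structure and an invariant $(1,\,0)$-coframe $\varphi^1,\dots,\varphi^n$. We consider three cases, in which the only non-zero differentials are
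$$({\rm I})\ \ d\varphi^2=\varphi^1\bar\varphi^1;\qquad({\rm II})\ \ d\varphi^2=\varphi^1\bar\varphi^1,\ \ d\varphi^3=\varphi^2\bar\varphi^1;\qquad({\rm III})\ \ d\varphi^3=\varphi^1\varphi^2.$$
Wedge signs are omitted in this section. The structure constants are rational, so $G$ has a lattice $\Gamma$. We give $X=\Gamma\backslash G$ the metric $\omega=i\sum\varphi^k\bar\varphi^k$, for which the monomials in the $\varphi^k,\bar\varphi^k$ are pointwise orthonormal.

Let ${\cal I}$ be the space of invariant forms. It is preserved by $\partial,\db$ and $\star$, hence by $\partial^\star,\db^\star$. So ${\cal I}$ and ${\cal I}^\perp$ are double complexes, and both are preserved by the three Laplacians.

\begin{Lem}\label{Lem:lattice} The lattice can be chosen such that $\Delta\geq3$ on ${\cal I}^\perp$. By (\ref{eqn:pure}), we then also have $\Delta'+\Delta''\geq3$ on ${\cal I}^\perp$.
\end{Lem}

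\Proof Let $u_I$ be the coefficients of a form $u$ in the invariant frame. The curvature and the Levi-Civita connection have constant coefficients in this frame. Bochner's formula thus gives
$$\ip{\Delta u}{u}\geq\frac12\sum_I\|du_I\|^2-C\,\|u\|^2,$$
with $C$ independent of $\Gamma$. If $u\in{\cal I}^\perp$, each $u_I$ has mean zero. It is therefore enough to make the first positive eigenvalue on functions large.

For $0<\varepsilon<1$, the group $G$ has an automorphism $\delta_\varepsilon$ with $\delta_\varepsilon^*\varphi^k=\varepsilon^{w_k}\varphi^k$, for suitable weights $w_k\in\{1,2,3\}$. It induces an $\varepsilon$-Lipschitz diffeomorphism $\Gamma\backslash G\to\delta_\varepsilon(\Gamma)\backslash G$ with constant Jacobian. Replacing $\Gamma$ with $\delta_\varepsilon(\Gamma)$ thus multiplies that eigenvalue by at least $\varepsilon^{-2}$. \fin

\noindent{\it Proof of Theorem \ref{The:optimal}.} We choose the lattices as in Lemma \ref{Lem:lattice}.

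$(i)$ Take case (I), which for $n=2$ gives a Kodaira surface. The form $\partial\omega=-i\,\varphi^1\varphi^2\bar\varphi^1$ is $\db$-closed, so $\omega$ is SKT. Write $\sqrt2\,\varphi^k=e^{2k-1}+ie^{2k}$. The $e^l$ form an orthonormal coframe, and the only one that is not closed satisfies $de^4=-\sqrt2\,e^1e^2$. Hence $d\omega=\sqrt2\,e^1e^2e^3$ and $t_\omega^2\equiv2$.

On ${\cal I}$, the operator $d/\sqrt2$ is a non-zero partial isometry of square zero. The eigenvalues of $\Delta$ on ${\cal I}$ are therefore $0$ and $2$, so $\lambda_\omega=2$. Finally, $b_1(X)=2n-1$ is odd, so $X$ is not a $\partial\db$-manifold. Thus $h_{BC}>b$, whereas $\Delta-c^2t_\omega^2$ has exactly $b$ non-positive eigenvalues when $0\leq c<1$.

$(ii)$ Take case (II). For $n=3$, this is one of the nilmanifolds with $E_2\neq E_\infty$ listed in [COUV16]. Let $u_k$ be the ordered product of the $\bar\varphi^l$ with $l\neq k$, and let $\Psi=\bar\varphi^4\cdots\bar\varphi^n$. The $u_k$ form a basis of ${\cal I}^{0,\,n-1}$. The operator $\db$ vanishes on ${\cal I}^{0,\,\bullet}$, and
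$$\partial u_1=-\varphi^1\bar\varphi^1\bar\varphi^3\Psi,\qquad\partial u_2=-\varphi^1\bar\varphi^1\bar\varphi^2\Psi,\qquad\partial u_k=0\ \mbox{ for }k\geq3.$$
Hence $\rho^{0,\,n-1}_\omega=1$. Next, $\partial\omega=-i\,(\varphi^1\varphi^2\bar\varphi^1+\varphi^1\varphi^3\bar\varphi^2)$. So $Wu_1$ and $Wu_2$ are pointwise orthonormal, and $Wu_k=0$ for $k\geq3$. By (\ref{eqn:three}), $C^{0,\,n-1}_\omega=3$.

Put $v=\varphi^2\bar\varphi^3\Psi$. Then $\partial u_1+\db v=0$, so $u_1$ defines a class in $E_2^{0,\,n-1}$. Its image under $d_2$ is represented by $\partial v=-\varphi^1\varphi^2\bar\varphi^2\Psi$. If this image were zero, we would have $\partial v=\db\beta+\partial\eta$ with $\db\eta=0$. After projecting onto ${\cal I}$, we may assume that $\beta$ and $\eta$ are invariant.

Every monomial of $\db\beta$ contains $\bar\varphi^1$, and $v$ is the only monomial whose image under $\partial$ involves $\varphi^1\varphi^2\bar\varphi^2\Psi$. So $v$ occurs in $\eta$ with coefficient $1$. But $v$ is also the only monomial whose image under $\db$ involves $\varphi^1\bar\varphi^1\bar\varphi^3\Psi$. This contradicts $\db\eta=0$. \fin

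\begin{Rem}\label{Rem:Iwasawa}{\rm Take case (III) with $n=3$, an Iwasawa manifold. Then $d_1[\varphi^3]\neq0$ and $T_\omega^2=|d\omega|^2=2$. The complex ${\cal I}$ is the tensor product of $\Lambda(\varphi^1,\varphi^2,\varphi^3)$ and its conjugate, so $\Delta$ has the eigenvalues $0,1,2$ on it, and $\lambda_\omega=1$. Thus $T_\omega^2\leq2\lambda_\omega$ does not imply degeneration at $E_1$.}
\end{Rem}

\section{Non-K\"ahler manifolds with arbitrarily small torsion}\label{section:non-Kaehler}

We prove Theorem \ref{The:non-Kaehler} by shrinking the exceptional curves of a small resolution. Closed $(2,\,2)$-forms were glued near such curves by Fu, Li and Yau [FLY12] in order to construct balanced metrics. We glue a closed $(1,\,1)$-form and a closed $(2,\,2)$-form, and then choose the metric for which they are Hodge duals.

\subsection{The manifold}

Let $Y\subset\Proj^4$ be a general cubic of the shape $\sum_{i<j<k}c_{ijk}\,x_ix_jx_k=0$. By Bertini's theorem, it is smooth away from the ten coordinate lines. On the line $x_2=x_3=x_4=0$, the derivative of its equation with respect to $x_2$ is $c_{012}\,x_0x_1$, and the other lines behave in the same way. So $Y$ is singular only at the five coordinate points. Its tangent cones there are non-degenerate quadrics, so these points are nodes. Let $X\to Y$ be an analytic small resolution, which replaces each node with a rational curve.

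We use the defect formula ([Wer87], see also [Cyn01]). Suppose that a hypersurface of degree $m$ in $\Proj^4$ has $\mu$ nodes as its only singularities, and that they impose $\mu-\delta$ independent conditions on the forms of degree $2m-5$. Then its small resolutions have $b_1=0$, $b_2=1+\delta$ and $b_3=b_3'-2(\mu-\delta)$, where $b_3'$ is the third Betti number of a smooth hypersurface of degree $m$.

In our case $\mu=5$, $\delta=0$ and $b_3'=10$. So $X$ has the Betti numbers of $\Proj^3$. The space $H^2(X,\,\R)$ is spanned by the pull-back of the hyperplane class, which vanishes on the exceptional curves. Hence {\it $X$ is not K\"ahler}.

\subsection{The metrics}

Near each node, choose coordinates $z\in M_2(\C)$ on $\Proj^4$ in which $Y=\{\det z=0\}$. Put $r=|z|$ and $s=r^2$.

There is a K\"ahler form on $\Proj^4$ that equals $i\partial\db s$ near each node. Indeed, the Fubini-Study form has a local potential that vanishes at the node and is at least $2cs$ for some $c>0$. Replace it with its regularised maximum with $cs+c'$, for a small $c'>0$, and rescale $z$. After multiplying the form by a large constant and rescaling $z$ again, we may assume that it equals $i\partial\db s$ on five disjoint balls $\{r<4\}$. Let $\omega_0$ be its pull-back to $X$, and let $U_t\subset X$ be the union of the five sets $\{r<t\}$.

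Each component of $U_4$ is $\{(z,\,\ell)\in M_2(\C)\times\Proj^1:\ {\rm Im}\,z\subset\ell,\ r<4\}$. Off the exceptional curve, write locally $z=uv^T$ with $u,v$ holomorphic and $\C^2$-valued, and put
$$\theta=i\partial\db\log|u|^2,\qquad\theta'=i\partial\db\log|v|^2,\qquad\theta''=i\,\partial\log s\wedge\db\log s.$$
These forms are semi-positive of rank one. The first is pulled back from $\Proj^1$, so it is smooth on $U_4$. For any function $\gamma(s)$, we have
\begin{equation}\label{eqn:radial}
i\partial\db\gamma=s\gamma'\,(\theta+\theta')+s\,(s\gamma')'\,\theta''.
\end{equation}
In particular, $\omega_0=s\,(\theta+\theta'+\theta'')$. For $a>0$, the form $\eta_a=\omega_0+a^2\theta$ is a K\"ahler metric on $U_4$.

\begin{Lem}\label{Lem:metrics} For all small $a>0$, there is a Hermitian metric $\omega_a$ on $X$ such that:

\noindent $(a)$ $\omega_a=\eta_a$ on $U_2$, and $\omega_a-\omega_0=O(a^2)$ in the $C^1$ norm on $X\setminus U_1$;

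\noindent $(b)$ $\ker\Delta$ is spanned by forms of pure type.
\end{Lem}

\Proof Let $\gamma=\frac12\log(s+a^2)$. Let $\chi$ be a smooth function equal to $1$ on $U_2$ and supported in $U_3$. Define closed real forms on $X$ by
$$h_a=\omega_0+a^2\,i\partial\db(\chi\gamma),\qquad k_a=\frac12\,\omega_0^2+a^2\,i\partial\db\big(\chi\,(2s\,\theta-\gamma\,\eta_a)\big).$$
On a threefold, $\star_\omega h=\frac12(\Lambda_\omega h)\,\omega^2-h\wedge\omega$ for every $(1,\,1)$-form $h$. By (\ref{eqn:radial}), we have on $U_2$
$$\Lambda_{\eta_a}h_a=3-\frac{a^2}{s+a^2}+a^2\Big(\frac{s\gamma'}{s+a^2}+\gamma'+(s\gamma')'\Big)=3.$$
Since $\theta^2=0$, it follows that on $U_2$
$$\star_{\eta_a}h_a=\frac32\,\eta_a^2-h_a\wedge\eta_a=\frac12\,\omega_0^2+2a^2\,\omega_0\wedge\theta-a^2\,i\partial\db\gamma\wedge\eta_a=k_a.$$

On the compact set $X\setminus U_1$, the form $\omega_0$ is positive definite and $(h_a,\,k_a)=(\omega_0,\,\frac12\omega_0^2)+O(a^2)$ in the $C^1$ norm. The derivative at $\omega_0$ of the pointwise map $\omega\mapsto\star_\omega\omega_0$ is
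$$\xi\longmapsto2\,\omega_0\wedge\xi-\frac12\,(\Lambda_{\omega_0}\xi)\,\omega_0^2.$$
It sends a primitive $\xi$ to $2\,\omega_0\wedge\xi$ and sends $\omega_0$ to $\frac12\omega_0^2$. So it is an isomorphism from real $(1,\,1)$-forms to real $(2,\,2)$-forms. By the implicit function theorem, the pointwise equation $\star_{\omega_a}h_a=k_a$ has a unique solution $\omega_a$ near $\omega_0$ on $X\setminus U_1$. This solution is smooth, and $\omega_a-\omega_0=O(a^2)$ in $C^1$. By uniqueness, $\omega_a=\eta_a$ on $U_2\setminus U_1$, so we can extend it by $\eta_a$ over $U_1$. This gives $(a)$.

The forms $h_a$ and $k_a=\star_{\omega_a}h_a$ are closed and non-zero, hence both are harmonic. Together with $1$ and $\omega_a^3$, they span $\ker\Delta$, because $b=4$. This gives $(b)$. \fin

\subsection{The spectral gap}

The next estimate is of the kind studied by Ann\'e and Takahashi [AnT15]. We give a direct proof by bounding primitives of exact forms, an approach that goes back to Dodziuk [Dod82].

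\begin{Lem}\label{Lem:gap} There is a constant $c>0$ such that $\lambda_{\omega_a}\geq c$ for all small $a$.
\end{Lem}

\Proof By means of $d$ and $\star$, every positive eigenvalue of $\Delta$ is realised on an exact form of degree $k\in\{4,5,6\}$. We show that every exact $k$-form $\alpha$ has a primitive $\beta$ with $\|\beta\|\leq C\|\alpha\|$. This suffices, since then $\|\alpha\|^2=\ip{\beta}{d^\star\alpha}\leq C\,\|\alpha\|\,\|d^\star\alpha\|$.

Norms refer to $\omega_a$ unless stated otherwise, and constants $C$ do not depend on $a$. We use the fact that on a fixed compact Riemannian manifold, with or without boundary, a smooth exact form has a smooth primitive whose $L^2$ norm is at most a constant times its own. Fix a smooth function $\psi$ equal to $1$ on $[0,\,1]$ and to $0$ on $[3/2,\,+\infty)$.

{\it Step 1.} The dilation $z\mapsto az$ is an isometry from $(\overline U_2,\,a^2\eta_1)$ to $(\overline U_{2a},\,\omega_a)$. So $\alpha=d\beta_1$ on $\overline U_{2a}$ with $\|\beta_1\|\leq Ca\,\|\alpha\|$. Since $|dr|\leq C$, the form $\alpha_1=\alpha-d(\psi(r/a)\,\beta_1)$ satisfies $\|\alpha_1\|\leq C\|\alpha\|$. It vanishes on $U_a$.

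{\it Step 2.} On $\{a\leq r\leq2\}$ we have $\omega_0\leq\omega_a\leq2\,\omega_0$. Up to a constant factor, $\omega_0$ is the cone metric $dr^2+r^2g$ over the five-dimensional link $\{r=1\}$. Write $\alpha_1=dr\wedge\mu(r)+\tilde\mu(r)$, where $\mu(r),\tilde\mu(r)$ are forms on the link, and put $\beta_2(r)=\int_a^r\mu(t)\,dt$. Then $\beta_2$ vanishes on $U_a$, and $d\beta_2=\alpha_1$ on $U_2$ because $\alpha_1$ is closed.

For $(k-1)$-forms on the link, the squared $L^2$ norm on the cone is computed with the weight $r^{7-2k}\,dr$. Since $7-2k<0$, the Cauchy-Schwarz inequality gives
$$r^{7-2k}\,\|\beta_2(r)\|_g^2\leq2\int_a^r\|\mu(t)\|_g^2\,t^{7-2k}\,dt\leq C\,\|\alpha_1\|^2,\qquad a\leq r\leq2.$$
Hence $\|\beta_2\|\leq C\|\alpha\|$ on $U_2$. The exact form $\alpha_2=\alpha_1-d(\psi(r)\,\beta_2)$ vanishes on $U_1$ and satisfies $\|\alpha_2\|\leq C\|\alpha\|$.

{\it Step 3.} Fix a reference metric on $X$, with $L^2$ norm $\|\cdot\|_{\rm ref}$. It is uniformly equivalent to the $\omega_a$ outside $U_{1/2}$. Thus $\alpha_2=d\beta_3$ on $X$ with $\|\beta_3\|_{\rm ref}\leq C\|\alpha\|$. On $\overline U_1$, which retracts onto the exceptional curves, $\beta_3$ is closed and has degree at least $3$. So $\beta_3=d\xi$ there, with $\|\xi\|_{\rm ref}\leq C\|\alpha\|$. The form $\beta_4=\beta_3-d(\psi(2r)\,\xi)$ is a primitive of $\alpha_2$ that vanishes on $U_{1/2}$. Therefore $\|\beta_4\|\leq C\|\beta_4\|_{\rm ref}\leq C\|\alpha\|$.

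The required primitive is $\beta=\psi(r/a)\,\beta_1+\psi(r)\,\beta_2+\beta_4$. \fin

\noindent{\it End of proof of Theorem \ref{The:non-Kaehler}.} By Lemma \ref{Lem:metrics}$(a)$, $d\omega_a$ vanishes on $U_2$ and is $O(a^2)$ elsewhere. Hence $T_{\omega_a}^2$ and all the $C^{p,\,q}_{\omega_a}$ are $O(a^4)$. By Lemma \ref{Lem:metrics}$(b)$ and (\ref{eqn:pure}), we have $\ker(\Delta'+\Delta'')=\ker\Delta$ and $\rho^{p,\,q}_{\omega_a}\geq\lambda_{\omega_a}$. Lemma \ref{Lem:gap} now settles the case $n=3$.

For $n>3$, take $X\times\Proj^{n-3}$ with the product of $\omega_a$ and a fixed Fubini-Study metric. This manifold is not K\"ahler, since it contains $X$. Its torsion is $O(a^2)$. Its De Rham Laplacian is the sum of those of the factors, so its kernel is spanned by forms of pure type and its first positive eigenvalue is bounded below. We conclude as before. \fin

\section{Appendix: Commutation relations}\label{section:appendix}

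We collect the Hermitian identities used above. They are due to Demailly [Dem84], or follow from his identities and the definitions by conjugating and taking adjoints. See also [Pop16, Appendix] and the list in [Wil20, \S2]. On $k$-forms, $[L,\,\Lambda]=(k-n)\,{\rm Id}$. The first-order operators satisfy
\begin{equation}\label{eqn:comm-del}
\begin{array}{ll}
[L,\,\partial]=-W, & [\Lambda,\,\partial]=i\,(\db^\star+\bar\tau^\star),\\[0.5ex]
{[L,\,\db^\star]}=-i\,(\partial+\tau),\qquad & [\Lambda,\,\db^\star]=\overline W^\star.
\end{array}
\end{equation}
The operators of order zero satisfy
\begin{equation}\label{eqn:comm-torsion}
\begin{array}{llll}
[L,\,W]=0,\ & [L,\,\tau]=3W, & [L,\,\bar\tau^\star]=2i\,\tau, & [L,\,\overline W^\star]=-\bar\tau^\star,\\[0.5ex]
{[\Lambda,\,W]}=\tau, & [\Lambda,\,\tau]=-2i\,\bar\tau^\star,\ & [\Lambda,\,\bar\tau^\star]=-3\,\overline W^\star,\ & [\Lambda,\,\overline W^\star]=0.
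\end{array}
\end{equation}
Finally, the two complex Laplacians are related by
\begin{equation}\label{eqn:BKN}
\Delta''=\Delta'+[\partial,\,\tau^\star]-[\db,\,\bar\tau^\star].
\end{equation}

\vspace{3ex}

\noindent{\bf References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AnT15]\, C. Ann\'e, J. Takahashi --- {\it Partial Collapsing and the Spectrum of the Hodge-de Rham Operator} --- Anal. PDE {\bf 8} (2015), 1025-1050.

[AT13]\, D. Angella, A. Tomassini --- {\it On the $\partial\db$-Lemma and Bott-Chern Cohomology} --- Invent. Math. {\bf 192} (2013), 71-81.

[Bis89]\, J.-M. Bismut --- {\it A Local Index Theorem for Non K\"ahler Manifolds} --- Math. Ann. {\bf 284} (1989), 681-699.

[COUV16]\, M. Ceballos, A. Otal, L. Ugarte, R. Villacampa --- {\it Invariant Complex Structures on 6-Nilmanifolds: Classification, Fr\"olicher Spectral Sequence and Special Hermitian Metrics} --- J. Geom. Anal. {\bf 26} (2016), 252-286.

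[Cyn01]\, S. Cynk --- {\it Defect of a Nodal Hypersurface} --- Manuscripta Math. {\bf 104} (2001), 325-331.

[CZ26]\, S. Chen, F. Zheng --- {\it The Verification of the Streets-Tian Conjecture} --- arXiv:2612.28035.

[Dem84]\, J.-P. Demailly --- {\it Sur l'identit\'e de Bochner-Kodaira-Nakano en g\'eom\'etrie hermitienne} --- S\'eminaire Lelong-Dolbeault-Skoda 1983/84, Lecture Notes in Math. {\bf 1198} (1986), 88-97.

[Dod82]\, J. Dodziuk --- {\it Eigenvalues of the Laplacian on Forms} --- Proc. Amer. Math. Soc. {\bf 85} (1982), 437-443.

[FLY12]\, J. Fu, J. Li, S.-T. Yau --- {\it Balanced Metrics on Non-K\"ahler Calabi-Yau Threefolds} --- J. Diff. Geom. {\bf 90} (2012), 81-129.

[Hos23]\, S. Hosmer --- {\it More Differential Operators on Almost Hermitian Manifolds} --- arXiv:2306.06256.

[KS23]\, H. Kasuya, J. Stelzig --- {\it Complex Non-K\"ahler Manifolds That Are Cohomologically Close to, or Far from, Being K\"ahler} --- arXiv:2303.03641.

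[LUV22]\, A. Latorre, L. Ugarte, R. Villacampa --- {\it Fr\"olicher Spectral Sequence of Compact Complex Manifolds with Special Hermitian Metrics} --- arXiv:2207.14669.

[Mic80]\, M.-L. Michelsohn --- {\it Clifford and Spinor Cohomology of K\"ahler Manifolds} --- Amer. J. Math. {\bf 102} (1980), 1083-1146.

[Pop16]\, D. Popovici --- {\it Degeneration at $E_2$ of Certain Spectral Sequences} --- Internat. J. Math. {\bf 27} (2016), 1650111; arXiv:1601.04781.

[Pop19]\, D. Popovici --- {\it Adiabatic Limit and the Fr\"olicher Spectral Sequence} --- Pacific J. Math. {\bf 300} (2019), 121-158.

[PSU20]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Hodge Theory of Compact Complex Manifolds} --- arXiv:2001.02313.

[Sch07]\, M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv:0709.3528.

[Ste21]\, J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. {\bf 104} (2021), 956-988.

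[Wer87]\, J. Werner --- {\it Kleine Aufl\"osungen spezieller dreidimensionaler Variet\"aten} --- Bonner Math. Schriften {\bf 186} (1987).

[Wil20]\, S. O. Wilson --- {\it Harmonic Symmetries for Hermitian Manifolds} --- Proc. Amer. Math. Soc. {\bf 148} (2020), 3039-3045.

}

\end{document}
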